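\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2em,itemsep=3pt}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Zh}{\widehat Z}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Rea}{Re}
\title[Ross's second conjecture for exponential service]{Ross's second queueing conjecture holds for exponential service}
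\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ross's second conjecture asserts that a single-server queue with Cox input becomes less congested when its environment is run faster. It was recently disproved for nearly deterministic service times. We prove it for exponential service times, for every stationary ergodic arrival intensity and at every stable load. No Markov, monotonicity, mixing or boundedness assumption is made, and periods of overload are allowed. The result follows from an inequality for deterministic rates: in an initially empty $M_t/M_t/1$ queue, the mean number of customers found by an arrival increases when both rate functions are multiplied by a common factor greater than one. In particular, faster fluctuation of the service rate also reduces congestion. The proof bounds the derivative of the mean queue length through a concave functional of a storage process, and averages this bound along the quantile curves of that process. An example shows that the comparison of means does not extend to the increasing convex order.
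\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
Let $\lambda=(\lambda(t))_{t\in\R}$ be a nonnegative, jointly measurable, stationary ergodic process. Given $\lambda$, customers reach a single server according to a Poisson process of intensity $\lambda(ct)$, where $c>0$ is the speed of the environment. Their service times are independent, identically distributed and independent of the arrivals. Denote the mean stationary workload by $w(c)$. Ross's second conjecture \cite{Ross78}, as stated by Leskel\"a \cite[Problem~1]{Leskela22}, is that
\begin{equation}\label{eq:ross}
 c_1\le c_2\quad\Longrightarrow\quad w(c_1)\ge w(c_2).
\end{equation}

Shmalo \cite{Shmalo26} showed that \eqref{eq:ross} can fail when service is nearly deterministic. He also traced the failure to the service law: for exponential service, the second-order term of $w(c)$ in light traffic is nonincreasing in $c$ for every bounded, mean-square-continuous stationary environment. Whether \eqref{eq:ross} itself holds for exponential service was left open. We show that it does.

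\subsection{The stationary queue}
\begin{theorem}[Ross's second conjecture for exponential service]\label{thm:main}
Let the service times be exponential with rate $\mu$, and let $\lambda$ be any stationary ergodic intensity with $0<\E\lambda(0)<\mu$. Then \eqref{eq:ross} holds. The stationary mean number in system and the mean first-come, first-served waiting time are also nonincreasing in $c$. The means are allowed to be infinite.
\end{theorem}

The theorem covers all Markov-modulated $M/M/1$ queues with a fixed service rate, reversible or not, and all periodic arrival rates.

\subsection{An inequality for deterministic rates}
The reason for Theorem~\ref{thm:main} does not lie in the law of the environment. The ordering holds along each of its paths.

\begin{theorem}[Monotonicity under uniform acceleration]\label{thm:path}
Let $\lambda$ and $\mu$ be nonnegative integrable functions on $[0,T]$. For $\theta>0$, let $Q_\theta(t)$ be the number of customers in an initially empty $M_t/M_t/1$ queue with arrival rate $\theta\lambda(t)$ and service rate $\theta\mu(t)$. Then
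\begin{equation}\label{eq:I}
 I(\theta)=\int_0^T\lambda(t)\,\E Q_\theta(t)\,dt
\end{equation}
is nondecreasing in $\theta$. It is strictly increasing unless $\lambda=0$ almost everywhere.
\end{theorem}

Up to the factor $\int_0^T\lambda$, the quantity $I(\theta)$ is the mean number found by an arrival. Multiplying both rates by $\theta$ amounts to running the environment at speed $c=1/\theta$. Since $\mu$ may vary, the theorem also applies to fluctuating servers.

\begin{corollary}\label{cor:joint}
Let $(\lambda,\mu)$ be a jointly measurable stationary pair of nonnegative processes with finite means. Let $Q^{(c)}$ be the number in system, constructed from the infinite past, for the rates $\lambda(ct)$ and $\mu(ct)$. Then $\E[\lambda(0)Q^{(c)}(0)]$ is nonincreasing in $c$. In particular, if arrivals are homogeneous Poisson, then $\E Q^{(c)}(0)$ is nonincreasing in $c$.
\end{corollary}

These are results about means, and the natural distributional strengthening is false.

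\begin{proposition}[No increasing convex ordering]\label{prop:icx}
There are a bounded stationary ergodic intensity $\lambda<1$, an integer $m$ and speeds $c_1<c_2$ such that, with $\mu=1$,
\[
 \E\bigl(Q^{(c_1)}(0)-m\bigr)_+<\E\bigl(Q^{(c_2)}(0)-m\bigr)_+ .
\]
\end{proposition}

\subsection{Relation to the literature}
Rolski proved that the averaged and the frozen environments give lower and upper bounds on congestion \cite{Rolski81,Rolski86}. Comparisons between two finite speeds have been obtained by restricting the environment. Ross \cite{Ross78} treated an interrupted Poisson process, and Chang, Chao and Pinedo \cite{CCP91} treated chains whose jump rates do not depend on the target state. B\"auerle and Rolski \cite{BR98} treated chains that are stochastically monotone in both directions of time. See \cite{MR04,Leskela22} for related results and further history. That line of work allows general service laws and rests largely on dependence orderings of the input. We fix the service law and leave the environment arbitrary. By Proposition~\ref{prop:icx}, no argument that yields an increasing convex ordering of queue lengths can prove Theorem~\ref{thm:main}.

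The closest earlier result is the service criterion of Shmalo \cite[Theorem~6.2 and Corollary~6.3]{Shmalo26}, which prompted this paper. It concerns one coefficient of the light-traffic expansion, and our proof does not use it. Gupta, Harchol-Balter, Scheller-Wolf and Yechiali \cite{GHSY06} ask how the response time of an $M/M/1$ queue depends on the rate of fluctuation, and study a two-state environment.

The scaling in Theorem~\ref{thm:path} is Massey's uniform acceleration \cite{Massey85}. Green, Kolesar and Svoronos \cite{GKS91} studied sinusoidal input numerically, and Whitt \cite{Whitt91} proved convergence to the pointwise stationary approximation as $\theta\to\infty$. For one server and the mean number found by an arrival, Theorem~\ref{thm:path} shows that the approach to the limit is monotone.

Several of our tools are classical. The stationary construction is due to Loynes \cite{Loynes62}, and the duality between storage and ruin is treated in \cite{Asmussen03}. Lemma~\ref{lem:storage} is a Poisson representation \cite{GC77}, or an intertwining \cite{RP81}. Bounding a linear quantity by a specially built concave function of a martingale is in the spirit of Burkholder's method \cite{Burkholder84}. Lemma~\ref{lem:convex} is an entropy inequality of the kind used for scalar conservation laws.

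Sections~\ref{sec:storage}--\ref{sec:average} deal with a periodic arrival rate. Section~\ref{sec:storage} replaces the queue by a storage process with the same mean $M(t)$. Section~\ref{sec:pointwise} constructs a functional $s(t)$ of its law and proves that $\partial_\theta\E Q_\theta(t)\ge2(M(t)-s(t))$ at $\theta=1$. Sections~\ref{sec:levels} and~\ref{sec:average} show that the right side has nonnegative average with respect to $\lambda(t)\,dt$. Both steps are equalities for constant $\lambda$. Section~\ref{sec:general} removes periodicity, and Section~\ref{sec:icx} proves Proposition~\ref{prop:icx}.

\section{A storage representation}\label{sec:storage}
Until the end of Section~\ref{sec:average}, $\mu\equiv1$ and $\lambda$ is deterministic, continuous, positive and periodic, with $\av\lambda<1$. Angle brackets denote the average over a period. The queue $Q_\theta$ has rates $\theta\lambda(t)$ and $\theta$, and is started empty in the infinite past. Put $\Lambda(t)=\int_0^t\lambda$.

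\subsection{The storage process}
Let $J_\theta$ be a two-sided compound Poisson process with rate $\theta$ and exponential jumps of mean $1/\theta$. Define
\[
 V_\theta(t)=\sup_{t'\le t}\{\Lambda(t)-\Lambda(t')-J_\theta(t)+J_\theta(t')\}.
\]

\begin{lemma}\label{lem:storage}
For every $t$, $\E Q_\theta(t)=\theta\,\E V_\theta(t)$.
\end{lemma}
\begin{proof}
Start both processes from zero at a finite time. The process $\theta V_\theta$ rises at speed $\theta\lambda(t)$. At rate $\theta$ it jumps from $x$ to $(x-\xi)_+$, where $\xi$ is standard exponential. The Poisson weights $\pi_i(x)=e^{-x}x^i/i!$, with $\pi_{-1}=0$, satisfy
\[
 \pi_i'=\pi_{i-1}-\pi_i,\qquad
 \E\pi_i((x-\xi)_+)=\pi_{i+1}(x)+\1_{\{i=0\}}\pi_0(x).
\]
Hence the probabilities $\E\pi_i(\theta V_\theta(t))$ solve the forward equations of the queue. The rates are bounded, so these probabilities equal $\Pp(Q_\theta(t)=i)$. Take means and let the starting time decrease to $-\infty$.
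\end{proof}

\subsection{The equation for the tail}
We work with functions of $(t,y)\in\R\times[0,\infty)$ that are periodic in $t$. In the variable $y$, set
\[
 Pf(y)=\int_0^\infty e^{-x}f(y+x)\,dx,\qquad
 Rf(y)=\int_0^\infty e^{-2x}f(y+x)\,dx.
\]
Thus $P$ inverts $1-\partial_y$ and $R$ inverts $2-\partial_y$. For exponentially decaying $f$,
\begin{equation}\label{eq:intP}
 \int_y^\infty(1-P)f=Pf(y).
\end{equation}
Put
\[
 \cD=\partial_t+\lambda(t)\partial_y,\qquad \cH=\cD+1-P.
\]
For continuous $f$, an inequality involving $\cD f$ is meant in integrated form along each characteristic $y=z+\Lambda(t)$. The operator $\cH$ commutes with upward shifts of $y$, and therefore with $P$ and with $\int_y^\infty$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $f$ be continuous and periodic, with $f\to0$ uniformly as $y\to\infty$ and $\cH f\ge0$. Suppose that at each point of $\{y=0\}$ either $f\ge0$ or $f\ge2Rf$. Then $f\ge0$.
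\end{lemma}
\begin{proof}
Otherwise $f$ has a negative global minimum. There $Pf>f$ and $2Rf>f$, since $P$ and $2R$ are averages and $f\to0$. The minimum therefore has $y>0$. Near it, $\cD f\ge Pf-f>0$, so $f$ takes smaller values just before it on its characteristic. This is a contradiction.
\end{proof}

Let $F_\theta(t,y)=\Pp(V_\theta(t)>y)$ and $F=F_1$. We use the following notation throughout:
\begin{equation}\label{eq:notation}
\begin{gathered}
 \overline F=\int_y^\infty F,\qquad M(t)=\overline F(t,0),\qquad
 L=-\log F,\qquad h=\partial_yL,\\
 \rho=\frac{PF}{F},\qquad \kappa=1-\rho,\qquad n=\frac\rho\kappa .
\end{gathered}
\end{equation}
If $\lambda$ is constant, then $\rho=\lambda$ and $M=n=1/h$. In general, $\rho$ plays the role of a local traffic intensity.

\begin{lemma}\label{lem:regular}
The function $F$ is positive and $C^1$, with $F(t,0)=1$ and $\cH F=0$. Each of $\rho,\kappa,h$ lies between two positive constants. The derivative $K=-\partial_\theta F_\theta|_{\theta=1}$ is continuous, decays exponentially in $y$ uniformly in $t$, and satisfies
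\begin{equation}\label{eq:K}
 \cH K=(1-P)^2F,\qquad K(t,0)=0.
\end{equation}
With $\overline K=\int_y^\infty K$, uniformly in $t$,
\begin{equation}\label{eq:derivative}
 \partial_\theta\E Q_\theta(t)\big|_{\theta=1}=M(t)-\overline K(t,0).
\end{equation}
\end{lemma}
\begin{proof}
Reversing time gives $F_\theta(t,y)=\Pp(\tau<\infty)$, where $\tau$ is the first zero of
\begin{equation}\label{eq:X}
 X_r=y-\Lambda(t)+\Lambda(t-r)+J_\theta(r),\qquad r\ge0.
\end{equation}
Write $J=J_1$ and let $N$ count its jumps. A change of measure, with $\tau$ now defined from $J$, gives
\[
 F_\theta(t,y)=\E\bigl[\theta^{2N(\tau)}e^{-(\theta-1)(\tau+J(\tau))};\ \tau<\infty\bigr].
\]
Choose $\eps>0$ with $(1+\eps)\av\lambda<1$. For small $\delta>0$, the process
\[
 \exp\{\eps(\av\lambda r-J(r))+\delta(r+N(r)+J(r))\}
\]
is a supermartingale. On $\{\tau<\infty\}$, the difference $\av\lambda\tau-J(\tau)-y$ is bounded, by periodicity. Optional stopping shows that $F_\theta$ and its first two $\theta$-derivatives are $O(e^{-\eps y})$, uniformly in $t$ and in $\theta$ near one. With Lemma~\ref{lem:storage}, this proves \eqref{eq:derivative}.

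Let $z=y-\Lambda(t)$ and define $t_z$ by $\Lambda(t_z)=-z$. Conditioning on the first jump of $X$ gives
\begin{equation}\label{eq:firstjump}
 F_\theta(t,y)=e^{-\theta(t-t_z)}+\int_{t_z}^te^{-\theta(t-t')}
 \int_0^\infty\theta^2e^{-\theta x}F_\theta(t',z+\Lambda(t')+x)\,dx\,dt'.
\end{equation}
The inner integral is Lipschitz in $z$. Hence $F_\theta$ is continuous, and then $C^1$, with
\[
 \cD F_\theta=\int_0^\infty\theta^2e^{-\theta x}F_\theta(t,y+x)\,dx-\theta F_\theta.
\]
At $\theta=1$ this is $\cH F=0$. Differentiating its integrated form in $\theta$ gives \eqref{eq:K}. The function $K$ is continuous as a uniform limit of difference quotients.

Let $0<\rho_-\le\rho_+<1$ be the extreme values of $PF(t,0)$. Lemma~\ref{lem:max}, applied to $PF-\rho_-F$ and to $\rho_+F-PF$, gives $\rho_-\le\rho\le\rho_+$ everywhere. Finally, differentiate \eqref{eq:firstjump} in $z$ at $\theta=1$:
\[
 hF=e^{-(t-t_z)}\frac{\kappa(t_z,0)}{\lambda(t_z)}
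 +\int_{t_z}^te^{-(t-t')}\Bigl(\frac\kappa\rho\,PF\Bigr)(t',z+\Lambda(t'))\,dt'.
\]
Comparison with \eqref{eq:firstjump} shows that $h$ is a weighted average of values of $\kappa/\lambda$ and $\kappa/\rho$.
\end{proof}

From $\cH F=0$ and $\partial_yPF=PF-F$ we obtain
\begin{equation}\label{eq:basic}
 \cD L=\kappa,\qquad \partial_y\kappa=\kappa-h\rho,\qquad
 \cD\rho=\frac{P^2F}{F}-\rho^2.
\end{equation}

\section{A pointwise bound on the derivative}\label{sec:pointwise}
\subsection{A concave functional}
A \emph{profile} is a positive, nonincreasing, exponentially decaying $C^1$ function $f$ on $[0,\infty)$. We always extend it by $f(x)=f(0)$ for $x<0$. The profile at $(t,y)$ is $F(t,y+\cdot)$, restricted to $[0,\infty)$ and then so extended.

Call a functional $\mathcal A$ \emph{concave} if it obeys Jensen's inequality $\E\mathcal A[f]\le\mathcal A[\E f]$ for random profiles. Linear functionals are concave. Concavity is preserved by sums, positive integrals, increasing limits, infima, and geometric means of nonnegative functionals.

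\begin{lemma}\label{lem:jensen}
Let $\mathcal A$ be concave, and suppose that $A(t,y)=\mathcal A[F(t,y+\cdot)]$ is bounded and continuous. Then $\cH A\ge0$.
\end{lemma}
\begin{proof}
Take $\theta=1$ in \eqref{eq:X}, and suppose that $y_r=y-\Lambda(t)+\Lambda(t-r)\ge0$. The Markov property gives $F(t,y+x)=\E F(t-r,X_r+x)$ for all $x\ge0$. Hence
\[
 A(t,y)\ge\E A(t-r,X_r)=\bigl(A+r(PA-A)\bigr)(t-r,y_r)+O(r^2),
\]
with a uniform error term. Sum this over fine partitions of a characteristic.
\end{proof}

For a profile $f$, let $W_0=0$ and $W_{i+1}=P^2\bigl[(\sqrt f+\sqrt{W_i})^2\bigr]$ on $\R$. This sequence increases. If $f\le Ce^{-\eps x}$, then $W_i\le C\eps^{-2}e^{-\eps x}$ by induction. The limit therefore solves
\begin{equation}\label{eq:W}
 W=P^2\bigl[(\sqrt f+\sqrt W)^2\bigr].
\end{equation}
For $f(x)=e^{-x/m}$ one finds $\sqrt{W(0)}=m$. Put
\[
 Z=f+2\sqrt{fW},\qquad B=-W',\qquad U=W+B.
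\]

\begin{lemma}\label{lem:W}
We have $U=P(Z+W)$, $PU=W$, $B'=2B-Z$ and $B=RZ$. Moreover $B^2\le2fW$, and for every $\xi\ge0$,
\begin{equation}\label{eq:CS}
 PZ\le2\sqrt{U\,Pf}-Pf\le\xi\,Pf+\frac U{1+\xi}.
\end{equation}
\end{lemma}
\begin{proof}
Note that $Z+W=(\sqrt f+\sqrt W)^2$. The identities follow by applying $1-\partial_x$ to \eqref{eq:W} once and twice. Since $Z+f=2\sqrt f(\sqrt f+\sqrt W)$, the Cauchy--Schwarz inequality gives the first half of \eqref{eq:CS}. The second half is the arithmetic--geometric mean inequality. Finally,
\[
 (2fW-B^2)'=2f'W+4B(\sqrt{fW}-B)
\]
is negative wherever $2fW-B^2<0$. As $2fW-B^2\to0$ at $+\infty$, this function is never negative.
\end{proof}

The values of $W,Z,B,U$ at a point $x$ are concave, nondecreasing and positively homogeneous functionals of $f$, and they depend only on the values of $f$ on $[x,\infty)$. We write $W(t,y)$ for the value at $x=0$ associated with the profile at $(t,y)$, and likewise for $Z,B,U$. By Lemma~\ref{lem:regular} and \eqref{eq:basic}, $\log F$ is Lipschitz. Monotonicity and homogeneity then show that the logarithms of $W,Z,B,U$ are Lipschitz. The bounds on $h$ show in the same way that $W/F$ lies between positive constants.

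\begin{proposition}\label{prop:pointwise}
For every $t$,
\[
 \partial_\theta\E Q_\theta(t)\big|_{\theta=1}\ge2\bigl(M(t)-\sqrt{W(t,0)}\bigr).
\]
\end{proposition}

The proof constructs a supersolution from a modification of $Z$.

\subsection{Optimizing the base point}
For a profile $f$ and $a\in\R$, let
\[
 \Gamma(a)=\int_0^{a_+}(a-x)(f(0)-f(x))\,dx,\qquad
 \zeta(a)=(1+a)f(0)+2\sqrt{f(0)(W(a)+\Gamma(a))}.
\]
Define $\Zh[f]=\inf_a\zeta(a)$. This functional is concave and homogeneous, and $\Zh[f]\le\zeta(0)=Z(0)$.

The infimum is attained. To see this, normalize $f(0)=1$. On the one hand, $\zeta(a)\ge1+a$. On the other hand, for $a<0$ we have $\zeta'=u/\sqrt W$, where $u=\sqrt W-B$, and
\[
 u'=1+2u-\frac B{2\sqrt W}\ge\frac12\qquad\text{wherever }u\ge0.
\]
Thus $u(a)\ge0$ forces $|a|\le2u(0)$. All minimizers therefore satisfy $|a|\le2\sqrt{W(0)}$. It follows that $\Zh(t,y)=\Zh[F(t,y+\cdot)]$ is continuous and is $O(F)$. By Lemma~\ref{lem:jensen},
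\begin{equation}\label{eq:super}
 \cH\Zh\ge0.
\end{equation}

\begin{lemma}\label{lem:local}
Let $f$ be the profile at $(t,y)$, let $a$ minimize $\zeta$, and put
\[
 \sigma=\sqrt{\frac{W(a)+\Gamma(a)}{f(0)}},\qquad \eta=\frac{(a_+)^2}{2\sigma}.
\]
Then, at $(t,y)$, we have $\Zh=(1+a+2\sigma)F$ and
\begin{align}
 \partial_y^+\Zh&\le-F-hF(1+a+\sigma+\eta),\label{eq:loc1}\\
 P\Zh&\le\bigl(a+(1+\rho)\sigma+\kappa\eta\bigr)F,\label{eq:loc2}\\
 R\Zh&\le(a+\sigma)F.\label{eq:loc3}
\end{align}
Here $\partial_y^+$ is the upper right Dini derivative.
\end{lemma}
\begin{proof}
By homogeneity we may take $f(0)=1$. For $x\ge0$, use the parameter $a-x$ at the base point $y+x$. The profile there is a translate of $f(x\vee\cdot)\le f$. Hence
\begin{equation}\label{eq:competitor}
\begin{aligned}
 \Zh(t,y+x)&\le(1+a-x)f(x)+2\sqrt{f(x)(W(a)+\Gamma_x)}\\
 &\le(1+a-x)f(x)+\sigma(1+f(x)),
\end{aligned}
\end{equation}
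where $\Gamma_x=\int_x^{a\vee x}(a-x')(f(x)-f(x'))\,dx'\le\Gamma(a)$. The first line is an equality at $x=0$, and the right derivative of $\Gamma_x$ at zero is $-h(a_+)^2/2$. Differentiation gives \eqref{eq:loc1}.

\emph{The case $a\le0$.} Here $W(a)=\sigma^2$, and $\zeta'(a)=0$ gives $B(a)=\sigma$. For $0\le x\le|a|$, minimality gives
\[
 Z(a+x)=\zeta(a+x)-a-x\ge1+2\sigma-x.
\]
Since $Pf(a)=1-\kappa e^a$, inequality \eqref{eq:CS} with $\xi=\sigma$ yields
\begin{align*}
 (2-\kappa e^a)\sigma\ge PZ(a)
 &\ge\int_0^{|a|}e^{-x}(1+2\sigma-x)\,dx+e^aPZ(0)\\
 &=2\sigma(1-e^a)-ae^a+e^aPZ(0).
\end{align*}
Thus $PZ(0)\le a+(1+\rho)\sigma$. In the same way,
\begin{align*}
 \sigma=RZ(a)&\ge\int_0^{|a|}e^{-2x}(1+2\sigma-2x)\,dx+e^{2a}RZ(0)\\
 &=\sigma(1-e^{2a})-ae^{2a}+e^{2a}RZ(0),
\end{align*}
so $RZ(0)\le a+\sigma$. Since $\Zh\le Z$, this proves \eqref{eq:loc2} and \eqref{eq:loc3}.

\emph{The case $a>0$.} Put $g=\Gamma'(a)=\int_0^a(1-f)$ and $p=Pf(a)$. Now $\zeta'(a)=0$ gives $B(a)=\sigma+g$, so $p\le U(a)\le\sigma^2+\sigma+g$. By \eqref{eq:CS},
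\begin{align*}
 PZ(a)&\le\sigma+\frac{pU(a)-(\sqrt{pU(a)}-\sigma)^2}\sigma-p\\
 &\le(1+p)\sigma+\frac{pg-((p-\sigma)_+)^2}\sigma
 \le(1+p)\sigma+g+\frac{g^2}{4\sigma}.
\end{align*}
We have $g\le a(1-f(a))$ and $\kappa\ge e^{-a}(1-f(a))$, so $e^{-a}g^2/(4\sigma)\le\kappa\eta$. Also, since $\int_0^ae^{-x}(1+a-x)\,dx=a$,
\[
 \int_0^ae^{-ix}(1+a-x)f(x)\,dx\le a-e^{-ia}g\qquad(i=1,2).
\]
Use \eqref{eq:competitor} for $x\le a$ and $\Zh\le Z$ for $x>a$. This gives
\begin{align*}
 P\Zh&\le a-e^{-a}g+\sigma\int_0^ae^{-x}(1+f)\,dx+e^{-a}PZ(a)
 \le a+(1+\rho)\sigma+\kappa\eta,\\
 R\Zh&\le a-e^{-2a}g+\sigma(1-e^{-2a})+e^{-2a}B(a)=a+\sigma.\qedhere
\end{align*}
\end{proof}

\subsection{The supersolution}
\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Put $Y=\Zh-F-\overline F$ and
\begin{align*}
 E_1&=\kappa\Zh+L\,P\Zh-P(L\Zh)-(1-P^2)F,\\
 E_2&=Y-2RY+L\,R\Zh-R(L\Zh).
\end{align*}
By \eqref{eq:basic} and Lemma~\ref{lem:local},
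\begin{align*}
 (1-\partial_y^+)E_1&=h\rho\Zh-\kappa\,\partial_y^+\Zh-hP\Zh-(h+\kappa)F\\
 &\ge hF\bigl(a+(1+\rho)\sigma+\kappa\eta\bigr)-hP\Zh\ge0,\\
 (2-\partial_y^+)E_2&=-\partial_y^+Y-hR\Zh\ge hF(a+\sigma)-hR\Zh\ge0.
\end{align*}
The continuous functions $e^{-y}E_1$ and $e^{-2y}E_2$ are thus nonincreasing in $y$. They tend to zero, so $E_1\ge0$ and $E_2\ge0$.

Let $\Sigma=L\Zh+2Y$. From \eqref{eq:super}, $\cD L=\kappa$ and $\cH F=\cH\overline F=0$ we get
\[
 \cH\Sigma=(L+2)\cH\Zh+E_1+(1-P^2)F\ge(1-P^2)F.
\]
On $\{y=0\}$, where $L=0$, we have $\Sigma-2R\Sigma=2E_2\ge0$.

Let $\Xi=K+2\overline K$. By \eqref{eq:K} and \eqref{eq:intP},
\[
 \cH\Xi=(1-P)^2F+2P(1-P)F=(1-P^2)F.
\]
Moreover $R\Xi=\overline K$, so $\Xi=2R\Xi$ on $\{y=0\}$. Lemma~\ref{lem:max} gives $\Xi\le\Sigma$. At $y=0$ this reads
\[
 \overline K\le Y\le Z-1-M=2\sqrt W-M.
\]
Substitute this bound in \eqref{eq:derivative}.
\end{proof}

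\section{Averaging along quantile curves}\label{sec:levels}
For $\ell\ge0$, define the periodic $C^1$ curve $y_\ell(t)$ by $F(t,y_\ell(t))=e^{-\ell}$. Thus $y_0\equiv0$. Write $\av f_\ell$ for the average of $f(t,y_\ell(t))$ over a period, and put
\[
 v=1/h,\qquad \partial_\ell=v\,\partial_y .
\]
By \eqref{eq:basic}, $\dot y_\ell=\lambda-\kappa v$. In particular $\kappa v=\lambda$ on $\{y=0\}$. Furthermore,
\begin{equation}\label{eq:level}
 \frac d{dt}f(t,y_\ell(t))=\cD f-\kappa\,\partial_\ell f,\qquad
 \partial_\ell\rho=\rho-\kappa v .
\end{equation}

\begin{lemma}[Flux identities]\label{lem:flux}
If $f$ is periodic and locally Lipschitz, then $\ell\mapsto\av{\kappa vf}_\ell$ is locally absolutely continuous, and
\begin{equation}\label{eq:flux1}
 \frac d{d\ell}\av{\kappa vf}_\ell=\av{v\,\cD f}_\ell .
\end{equation}
If in addition $f$ and $\cD f$ decay exponentially in $y$, then
\begin{equation}\label{eq:flux2}
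 \av{\int_{y_\ell(t)}^\infty\cH f\,dy}=\av{Pf-\kappa vf}_\ell .
\end{equation}
\end{lemma}
\begin{proof}
The time derivative of $\int_{y_{\ell_1}}^{y_{\ell_2}}f\,dy$ is $\int_{\ell_1}^{\ell_2}v\,\cD f\,d\ell-[\kappa vf]_{\ell_1}^{\ell_2}$, and its average is zero. This proves \eqref{eq:flux1}. Let $\ell_2\to\infty$ and use \eqref{eq:intP} to get \eqref{eq:flux2}.
\end{proof}

Taking $f=\overline F$ and $\ell=0$ in \eqref{eq:flux2} gives $\av{\lambda M}=\av{M-\rho}_0$. We also have $M=\int_0^\infty e^{-\ell}v\,d\ell$ and $v=n-\kappa^{-1}\partial_\ell\rho$. Integrate the term $e^{-\ell}n$ by parts, and use $n-\rho=\rho n$ and $\kappa^{-2}-\kappa^{-1}=n(1+n)$. The result is
\begin{equation}\label{eq:meanformula}
 \av{\lambda M}=\av{\rho n}_0+\int_0^\infty e^{-\ell}\av{n(1+n)\,\partial_\ell\rho}_\ell\,d\ell .
\end{equation}

The next lemma says that the local traffic intensity fluctuates less on higher quantile curves, in the sense of the convex order.

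\begin{lemma}\label{lem:convex}
If $g$ is $C^1$ and nondecreasing on $(0,1)$, then $\av{g(\rho)\,\partial_\ell\rho}_\ell\le0$ for every $\ell\ge0$.
\end{lemma}
\begin{proof}
Let $\chi$ solve $\chi(z)+(1-z)\chi'(z)=g(z)$ on $(0,1)$. Then $(1-z)\chi''=g'$, so $\chi$ is convex. Put $f=F\chi(\rho)$. Bounding $\chi$ below by its tangent at $\rho(t,y)$ and using \eqref{eq:basic}, we find
\begin{equation}\label{eq:tangent}
 Pf\ge\chi(\rho)PF+\chi'(\rho)(P^2F-\rho PF)
 =F\bigl(\rho\chi(\rho)+\cD[\chi(\rho)]\bigr)=f+\cD f.
\end{equation}
Thus $\cH f\le0$, and \eqref{eq:flux2} gives $\av{Pf-\kappa vf}_\ell\le0$. Insert \eqref{eq:tangent} once more and cancel the constant $F=e^{-\ell}$:
\[
 \av{(\rho-\kappa v)\chi(\rho)+\cD[\chi(\rho)]}_\ell\le0.
\]
By \eqref{eq:level} and periodicity, the left side is $\av{(\chi(\rho)+\kappa\chi'(\rho))\,\partial_\ell\rho}_\ell$.
\end{proof}

We also need the evolution of $W$. Set
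\[
 s=\sqrt{W/F},\qquad b=B/F,\qquad j=-\cD W/F.
\]
Then
\begin{equation}\label{eq:s}
 \partial_\ell s=\frac s2-\frac{vb}{2s},\qquad \cD s=\frac{\kappa s}2-\frac j{2s}.
\end{equation}
Profiles decrease along characteristics, because $\cD F=-\kappa F$. Hence $j\ge0$. Lemma~\ref{lem:jensen} gives $-\cD W\le W-PW=PZ-B$ and $\cD U\ge PU-U$. With \eqref{eq:CS}, we conclude that
\begin{equation}\label{eq:j}
 0\le j\le\rho\xi+\frac{s^2-\xi b}{1+\xi}\quad\text{for all }\xi\ge0,
 \qquad \cD U\ge-B.
\end{equation}
These inequalities hold almost everywhere. The bounds in them are continuous, as are $\partial_yW$ and $\partial_yU$. By integrating in $t$ and letting $y\downarrow0$, we see that they also hold for almost every $t$ on $\{y=0\}$.

\section{The averaged inequality}\label{sec:average}
\begin{proposition}\label{prop:average}
We have $\av{\lambda s}_0\le\av{\lambda M}$.
\end{proposition}

We will write $2s=G(s)+\phi(s)$. The first part is estimated by a time derivative along $\{y=0\}$. The second part, together with the remainder from the first, is carried across the quantile curves with the weight $e^{-\ell/2}$. What is left involves only $\rho$, and Lemma~\ref{lem:convex} determines its sign. Both estimates must be sharp for every constant $\lambda$, and this requirement leads to the differential equation \eqref{eq:ode} below.

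\subsection{Auxiliary functions}
Let $\nu$ be $4/3$ times a $\mathrm{Beta}(2,1/3)$ random variable, and define
\[
 \gamma(s)=\frac12\,\E\frac1{1+\nu s},\qquad s\ge0.
\]
We have $\E\nu^{-1}=1$ and $(3i+4)\E\nu^i=4(i+1)\E\nu^{i-1}$ for $i\ge1$. Comparing power series near zero, and then continuing analytically, gives
\begin{equation}\label{eq:ode}
 s(3+4s)\gamma'+(4+8s)\gamma=2.
\end{equation}
Define the following functions of $s$:
\begin{gather*}
 \psi=s\gamma,\qquad k=\frac{1+\gamma}{3+4s},\qquad
 G=\frac{(3+4s)\psi}2,\qquad \phi=2s-G,\\
 \alpha=1+\frac\gamma2,\qquad \beta=\frac{s\alpha}{1+s},\qquad
 \omega=\bigl((s+\tfrac12)\psi\bigr)'.
\end{gather*}
Equation \eqref{eq:ode} says that $(3+4s)\psi'=2-(1+4s)\gamma$. Substituting this, we obtain
\begin{equation}\label{eq:identities}
 \phi'=\alpha,\qquad 2k=\gamma+\psi',\qquad
 \beta=(s\psi)'+\frac s{1+s}\,\omega .
\end{equation}

\begin{lemma}\label{lem:aux}
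For $s\ge0$:
\begin{enumerate}
\item $0<\psi'\le k\le\gamma\le\dfrac1{2(1+s)}$;
\item $0\le-\alpha'\le\dfrac1{(1+s)(3+4s)}$ and $0\le-k'\le2k$;
\item $\omega\ge\frac14$;
\item $\beta$ is increasing, and $1-\beta\ge\dfrac3{4(1+s)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\psi'=\frac12\E(1+\nu s)^{-2}\le\gamma$. The function $(1+\nu s)^{-1}$ is concave in $\nu^{-1}$, so Jensen's inequality completes (i). By (i) and \eqref{eq:ode},
\[
 0\le-s(3+4s)\gamma'\le\frac{2s}{1+s}.
\]
This bounds $\alpha'$, and it gives $-k'/k\le\frac43-\gamma'\le2$. For (iii), note that
\[
 \omega=\frac14\,\E\frac{1+4s+2\nu s^2}{(1+\nu s)^2}
\]
and that $\nu\le2$. Finally, $1-\beta=(1-\psi/2)/(1+s)$, where $\psi$ is increasing and $\psi\le\frac12$.
\end{proof}

We will twice use the elementary bound
\begin{equation}\label{eq:q}
 q(z):=z-1-\log z=\int_1^z\frac{z'-1}{z'}\,dz'\ge\frac{(z-1)^2}{2\max(1,z)},\qquad z>0.
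\end{equation}

\subsection{The estimate on the boundary}
\begin{lemma}\label{lem:boundary}
We have
\[
 \av{\lambda G(s)}_0\le\av{\rho\,G(n)+\int_n^s\beta(z)\,dz}_0 .
\]
\end{lemma}
\begin{proof}
All quantities are evaluated at $y=0$, and the auxiliary functions are evaluated at $s$ unless another argument is shown. Put $u=s-b$ and $m=(1+k)/2$. By Lemma~\ref{lem:W}, $-s/2\le u\le s$. Consider
\[
 \Psi=\int_0^s(2+4z)\psi(z)\,dz-\psi u-ku^2
\]
as a function of $W=s^2$ and $U=s^2+s-u$. Since $\psi'+2k(1+2s)=2m$,
\[
 \Psi_U=\psi+2ku,\qquad s\Psi_W=(s+\tfrac12)\psi-mu-\tfrac12k'u^2.
\]
In particular $\Psi_U\ge s(\gamma-k)\ge0$.

Let $r=\rho+u/(1+s)$. By \eqref{eq:j} with $\xi=s$, and because $-\partial_yU=Z-B=1+s+u$,
\[
 \partial_tW=\lambda b-j,\qquad 0\le j\le sr,\qquad \partial_tU\ge\lambda(1+s+u)-b.
\]
The definition of $k$ is equivalent to
\begin{equation}\label{eq:km}
 2k(1+s)-\gamma/2=m.
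\end{equation}
This cancels the term linear in $u$ in the expansion
\[
 b\Psi_W+(1+s+u)\Psi_U=G+u^2\Bigl(\frac ms+2k-\frac{k'b}{2s}\Bigr)\ge G.
\]
Consequently $\frac d{dt}\Psi\ge\lambda G-A$, where $A=b\Psi_U+r(s\Psi_W)_+$. As $\Psi$ is periodic and Lipschitz in $t$, it suffices to prove
\begin{equation}\label{eq:Agoal}
 A\le\rho\,G(n)+\int_n^s\beta .
\end{equation}

For fixed $\rho$, let $A_0(s)=s\psi+\rho(s+\frac12)\psi$ and $\delta(s)=s/(1+s)-\rho$. Then $A_0(n)=\rho G(n)$, and $\beta-A_0'=\delta\omega$ by \eqref{eq:identities}. Since $\delta$ has the sign of $s-n$, Lemma~\ref{lem:aux}(iii) and \eqref{eq:q} give
\[
 \rho\,G(n)+\int_n^s\beta-A_0(s)\ge\frac14\int_n^s\delta
 =\frac14q\bigl(\kappa(1+s)\bigr)\ge\frac{(1+s)\delta^2}8 .
\]
It remains to show that $A\le A_0+(1+s)\delta^2/8$.

If $\Psi_W>0$, expansion and \eqref{eq:km} give
\[
 A=A_0+m\delta u-Cu^2,\qquad C=2k+\frac m{1+s}+\frac{k'r}2 .
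\]
We have $(1+s)r\le1+2s$ and $-2k\le k'\le0$, so $(1+s)C\ge k+m\ge m(1+k)=2m^2$. Hence $A-A_0\le m^2\delta^2/(4C)\le(1+s)\delta^2/8$.

If $\Psi_W\le0$, then Lemma~\ref{lem:aux}(i) gives
\[
 A=s\psi+s\psi'u-2ku^2\le s\psi+\frac{(s\psi')^2}{8k}\le s\psi+\frac{s^2}{16(1+s)} .
\]
By Lemma~\ref{lem:aux}(iii), $(s+\frac12)\psi\ge s/4$. Therefore
\[
 A_0+\frac{(1+s)\delta^2}8\ge s\psi+\frac{\rho s}4+\frac{s^2}{8(1+s)}-\frac{\rho s}4\ge A.
\]
This proves \eqref{eq:Agoal}.
\end{proof}

\subsection{Transport across the quantile curves}
For $s>0$ and $0<\rho<1$, let $x=x(s,\rho)>0$ solve $\rho x(1+x)=s^2$. Then $x$ increases with $s$, it equals $n$ when $s=n$, and
\begin{equation}\label{eq:xs}
 x-s=\frac{\kappa x(x-n)}{x+s},\qquad \sqrt\rho\,x\le s,\qquad
 \rho(1+2x)=\sqrt{\rho^2+4\rho s^2}\le1+2s.
\end{equation}
Define
\[
 \Theta(s,\rho)=\int_0^s\beta(x(z,\rho))\,dz,\qquad
 H(\rho)=\rho\,\phi(n)+\Theta(n,\rho).
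\]
Because $x$ depends only on $s^2/\rho$,
\begin{equation}\label{eq:euler}
 s\Theta_s+2\rho\Theta_\rho=\Theta .
\end{equation}
Because $\beta$ increases and $x-s$ has the sign of $s-n$,
\begin{equation}\label{eq:Thetalower}
 \Theta(s,\rho)-\Theta(n,\rho)\ge\int_n^s\beta .
\end{equation}

\begin{lemma}\label{lem:transport}
We have
\[
 \av{\lambda\phi(s)+\Theta(s,\rho)}_0\le\int_0^\infty e^{-\ell/2}\av{\frac{vH(\rho)}{2n}}_\ell d\ell .
\]
\end{lemma}
\begin{proof}
The function $S(\ell)=\av{\kappa v\phi(s)+\Theta(s,\rho)}_\ell$ is bounded, and $S(0)$ is the left side of the claim. By \eqref{eq:flux1}, \eqref{eq:level}, \eqref{eq:s} and \eqref{eq:euler},
\[
 S'-\frac S2=\av{\frac v{2n}\,\mathcal B}_\ell,\qquad
 \mathcal B=\rho\bigl(s\alpha(s)-\phi(s)\bigr)+s\beta(x)-\Theta-\frac ns\bigl(\alpha(s)j+\beta(x)b\bigr).
\]
We prove that $\mathcal B\ge-H(\rho)$. The lemma then follows by integrating $(e^{-\ell/2}S)'$.

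Put $d=\alpha(s)-\alpha(x)$ and $\Delta=\alpha(s)-\beta(x)$. Lemma~\ref{lem:aux} gives $|\alpha'(z)|\le\frac13(1+z)^{-2}$ and $\alpha\ge1$. With \eqref{eq:xs} and Lemma~\ref{lem:aux}(iv), this yields
\begin{equation}\label{eq:d}
 |d|\le\frac{\kappa|x-n|}{3(1+s)(1+x)},\qquad \Delta\ge\frac3{4(1+x)}.
\end{equation}
The choice $\xi=\beta(x)/\Delta$ in \eqref{eq:j} eliminates $b$:
\[
 \frac{\alpha(s)j+\beta(x)b}s\le\frac{\rho\,\alpha(s)\beta(x)}{s\Delta}+s\Delta
 =\frac s{1+x}\Bigl(\alpha(s)+\alpha(x)+\frac{xd^2}\Delta\Bigr).
\]
To check the equality, substitute $\rho=s^2/(x(1+x))$, $\beta(x)=x(\Delta-d)$, $\alpha(x)=(1+x)(\Delta-d)$ and $\alpha(s)=\alpha(x)+d$. Thus $\mathcal B\ge\mathcal B_1-\mathcal B_2$, where
\begin{align*}
 \mathcal B_1&=\rho\bigl(s\alpha(s)-\phi(s)\bigr)+s\beta(x)-\Theta-\frac{ns}{1+x}\bigl(\alpha(s)+\alpha(x)\bigr),\\
 \mathcal B_2&=\frac{nsx\,d^2}{(1+x)\Delta}.
\end{align*}
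By \eqref{eq:d}, $n\kappa=\rho$ and $\rho sx\le\sqrt\rho\,s^2$,
\begin{equation}\label{eq:B2}
 \mathcal B_2\le\frac4{27}\cdot\frac{\sqrt\rho\,\kappa(x-n)^2}{(1+x)^2}.
\end{equation}

Fix $\rho$ and regard $s$ and $\mathcal B_1$ as functions of $x$. Since $\beta(n)=\rho\alpha(n)$, we have $\mathcal B_1=-H(\rho)$ at $x=n$. Using
\[
 \frac{ds}{dx}=\frac{s(1+2x)}{2x(1+x)},\qquad \rho(1+x)-n=\rho(x-n),
\]
we compute, for $x\ne n$,
\[
 \frac{d\mathcal B_1}{dx}=\frac{s(x-n)}{x(1+x)^2}
 \Bigl\{\alpha(x)+x(1+x)\alpha'(x)+\frac{\rho s(1+2x)}2\alpha'(s)-\frac{nd}{2(x-n)}\Bigr\}.
\]
The first term in braces is at least one. By Lemma~\ref{lem:aux}(ii), \eqref{eq:xs} and \eqref{eq:d}, the absolute values of the other three are at most
\[
 \frac x{3+4x}\le\frac14,\qquad \frac{s(1+2s)}{2(1+s)(3+4s)}\le\frac14,\qquad \frac16 .
\]
The braces therefore contain at least $\frac13$. As $s/x\ge\sqrt\rho$, integration and \eqref{eq:q} give
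\[
 \mathcal B_1+H(\rho)\ge\frac{\sqrt\rho}3\int_n^x\frac{z-n}{(1+z)^2}\,dz
 =\frac{\sqrt\rho}3\,q\Bigl(\frac{1+n}{1+x}\Bigr)
 \ge\frac16\cdot\frac{\sqrt\rho\,\kappa(x-n)^2}{(1+x)^2}.
\]
Since $\frac16>\frac4{27}$, comparison with \eqref{eq:B2} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Recall that $2s=G(s)+\phi(s)$. Lemma~\ref{lem:boundary}, \eqref{eq:Thetalower} and Lemma~\ref{lem:transport} give
\[
 2\av{\lambda s}_0\le\av{2\rho n-H(\rho)}_0+\int_0^\infty e^{-\ell/2}\av{\frac{vH(\rho)}{2n}}_\ell d\ell .
\]
By \eqref{eq:level}, $v/n=1-\rho^{-1}\partial_\ell\rho$. After an integration by parts, the right side becomes
\[
 2\av{\rho n}_0+\int_0^\infty e^{-\ell/2}\av{\Bigl(H'(\rho)-\frac{H(\rho)}{2\rho}\Bigr)\partial_\ell\rho}_\ell d\ell .
\]
Using $dn/d\rho=(1+n)^2$, $\Theta_s(n,\rho)=\rho\alpha(n)$ and \eqref{eq:euler}, we find that $\gamma$ drops out:
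\[
 H'-\frac H{2\rho}=\frac{\phi(n)+n(3+4n)\alpha(n)}2=\frac n2+2n(1+n).
\]
Divide by two and subtract \eqref{eq:meanformula}:
\[
 \av{\lambda s}_0-\av{\lambda M}\le\int_0^\infty
 \av{\Bigl(\tfrac14e^{-\ell/2}n+(e^{-\ell/2}-e^{-\ell})\,n(1+n)\Bigr)\partial_\ell\rho}_\ell d\ell .
\]
For each $\ell$, the coefficient of $\partial_\ell\rho$ is an increasing function of $\rho$. By Lemma~\ref{lem:convex}, the integrand is nonpositive.
\end{proof}

\section{From periodic to arbitrary environments}\label{sec:general}
Propositions~\ref{prop:pointwise} and~\ref{prop:average} show that $\av{\lambda\,\E Q_\theta}$ has a nonnegative derivative at $\theta=1$. Replacing $\lambda$ by $\lambda(\cdot/\theta_0)$ gives the same conclusion at any $\theta_0>0$. Hence, under the assumptions of Section~\ref{sec:storage},
\begin{equation}\label{eq:periodic}
 \theta\mapsto\av{\lambda\,\E Q_\theta}\quad\text{is nondecreasing.}
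\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $\mathsf A$ and $\mathsf S$ be the Poisson processes of arrivals and of potential service completions. For a queue started empty at time $t_0$,
\begin{equation}\label{eq:loynes}
 Q(t)=\sup_{t_0\le t'\le t}\{\mathsf A(t',t]-\mathsf S(t',t]\}.
\end{equation}
Adding or deleting one point, or one initial customer, changes $Q(t)$ by at most one. Changing the rates from $(\lambda,\mu)$ to $(\tilde\lambda,\tilde\mu)$ therefore changes $\E Q_\theta(t)$ by at most
\begin{equation}\label{eq:lipschitz}
 \theta\bigl(\|\lambda-\tilde\lambda\|_1+\|\mu-\tilde\mu\|_1\bigr).
\end{equation}
So, to prove monotonicity, we may assume that $\mu$ is continuous and positive. The time change $t\mapsto\int_0^t\mu$ leaves \eqref{eq:I} unchanged, and thus we may assume that $\mu\equiv1$.

Extend $\lambda$ by zero. Choose continuous positive functions $\lambda_N$ of period $T+N$ with $\int_0^{T+N}|\lambda_N-\lambda|\to0$ as $N\to\infty$. Their integrals over a period are bounded by a constant $C$, so $\av{\lambda_N}<1$ for large $N$. Let $Q_\theta^N$ be the corresponding queue started in the infinite past. In \eqref{eq:loynes}, bound the supremum by a sum of positive parts over the arrival times, and use $(1+i)_+\le2^i$ for integers $i$. This gives
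\begin{align*}
 \E Q^N_\theta(0)&\le\int_{-\infty}^0\theta\lambda_N(t)\exp\Bigl\{\theta\int_t^0\lambda_N-\frac{\theta|t|}2\Bigr\}dt\\
 &\le\theta e^{\theta C}\int_{-N}^0\lambda_N+\theta C\sum_{i\ge1}e^{\theta(i+1)C-\theta iN/2}\longrightarrow0 .
\end{align*}
Together with \eqref{eq:lipschitz}, this shows that
\[
 \int_0^{T+N}\lambda_N(t)\,\E Q_\theta^N(t)\,dt\longrightarrow I(\theta).
\]
The left side is nondecreasing in $\theta$ by \eqref{eq:periodic}. Hence so is $I$.

For general $\lambda$ and $\mu$, the total number of points of $\mathsf A$ and $\mathsf S$ in $[0,T]$ is Poisson with mean proportional to $\theta$. Given this number, their law does not depend on $\theta$. Thus $I$ is analytic. If $\int\lambda>0$, then $I(0+)=0<I(1)$, so $I$ is constant on no interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joint}]
Let $\theta=1/c$. After a linear change of time, $Q^{(c)}$ has the rates $\theta\lambda(t)$ and $\theta\mu(t)$. Let $Q_\theta$ have these rates and start empty at time zero. By stationarity, \eqref{eq:loynes} and monotone convergence,
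\[
 \E[\lambda(t)Q_\theta(t)]\uparrow\E[\lambda(0)Q^{(c)}(0)]\qquad(t\to\infty).
\]
The same limit is obtained from $T^{-1}\int_0^T\E[\lambda(t)Q_\theta(t)]\,dt$. Almost every environment path is locally integrable. By Theorem~\ref{thm:path}, applied conditionally on that path, this average is nondecreasing in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Q=Q^{(c)}(0)$. It is finite almost surely, by ergodicity and $\E\lambda(0)<\mu$. Stationary up-crossing and down-crossing rates agree, so
\[
 \E[\lambda(0)\1_{\{Q=i\}}]=\mu\,\Pp(Q=i+1),\qquad i\ge0.
\]
Multiplying by $i+1$ and summing gives $\mu\E Q=\E\lambda(0)+\E[\lambda(0)Q]$. By the memoryless property, $w(c)=\E Q/\mu$, and the mean waiting time of an arriving customer is $\E[\lambda(0)Q]/(\mu\E\lambda(0))$. All three assertions now follow from Corollary~\ref{cor:joint}.
\end{proof}

\section{Failure of the increasing convex ordering}\label{sec:icx}
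\begin{proof}[Proof of Proposition~\ref{prop:icx}]
Take $\lambda(t)=\eps(1+\delta\cos(t+\Phi))$, where $\Phi$ is uniform on $[0,2\pi]$, $0<\delta<1$ and $0<\eps<\frac14$. Let $f_i(t)=\Pp(Q^{(c)}(t)\ge i\mid\Phi)$. Comparison with an $M/M/1$ queue gives $f_i\le(2\eps)^i$. The forward equations then give
\[
 f_i'+f_i=\lambda(ct)f_{i-1}+O(\eps^{i+1}),\qquad i\ge1.
\]
Let $T_1<T_2<\cdots$ be the points of an independent unit-rate Poisson process. Solving the equations recursively, we obtain
\[
 \E\bigl(Q^{(c)}(0)-m\bigr)_+=\E\prod_{i=1}^{m+1}\lambda(-cT_i)+O(\eps^{m+2}).
\]
The expectation on the right is $\eps^{m+1}\bigl(1+\frac12\delta^2C_m(c)+O(\delta^3)\bigr)$, where
\[
 C_m(c)=\sum_{l=1}^m(m+1-l)\Rea(1+\ii c)^{-l}=\frac{1-\Rea(1+\ii c)^{-m}}{c^2}.
\]
For fixed $z>0$, $m^{-2}C_m(z/m)\to(1-\cos z)/z^2$. Thus $C_m(2\pi/m)<C_m(3\pi/m)$ for large $m$. Fix such an $m$, then choose $\delta$ small, and finally choose $\eps$ small.
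\end{proof}

The function $C_m$ is the service multiplier of \cite{Shmalo26} for an Erlang law with $m$ phases. The resonance behind the counterexamples of that paper is therefore still present in the tail of the exponential queue. Theorem~\ref{thm:main} shows that it never reverses the ordering of the means.

\section{Scope and further questions}
For exponential service, Leskel\"a's Problem~1 has a complete answer: the ordering \eqref{eq:ross} holds, and no condition on the environment is needed. By \cite{Shmalo26}, some condition on the service law is unavoidable. We have not determined all service laws for which \eqref{eq:ross} holds in every environment. Mixtures of exponentials pass the light-traffic test and are the natural next case, but Lemma~\ref{lem:storage} uses a single exponential phase. Our argument does not treat several servers, or reversible environments with general service. When both rates fluctuate, Corollary~\ref{cor:joint} concerns the number found by an arrival, and makes no claim about the number present at an arbitrary time.

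\end{document}
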